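\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{Binary trees and the divergence of Morse geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrstock and Dru\c{t}u asked whether the divergence of a Morse geodesic in a $\CAT(0)$ space can lie strictly between two consecutive integer powers of $r$. Tran showed that it can: for each integer $m\geq 2$, a single $\CAT(0)$ space with a proper, cocompact group action contains Morse geodesics of divergence $r^s$ for all real $s$ in $[2,m]$. We give a short proof of this theorem that uses no earlier result on divergence. The space is the Davis complex of a graph built from a binary tree, and the divergence of each of our geodesics is read off from the heights of the letters that spell it.
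\end{abstract}

\subjclass[2020]{20F67, 20F65}
\maketitle

\section{Introduction}

Let $\gamma$ be a bi-infinite geodesic in a geodesic space. Its \emph{divergence} $\Div_\gamma(r)$ is the infimal length of a path that joins $\gamma(-r)$ to $\gamma(r)$ without entering the open ball $B(\gamma(0),r)$. One calls $\gamma$ \emph{Morse} when, for each $K$ and $L$, the $(K,L)$--quasi-geodesics that begin and end on $\gamma$ stay within a uniformly bounded distance of $\gamma$. The following question comes from the work of Behrstock and Dru\c{t}u \cite{BD}.

\begin{ques}
Given an integer $m\geq 3$, does some $\CAT(0)$ space contain a Morse geodesic whose divergence lies strictly between $r^{m-1}$ and $r^m$?
\end{ques}

Tran \cite{Tran} answered it with the theorem below, and our purpose is to give a simpler proof.

\begin{main}
Let $m\geq 2$ be an integer. Some finitely generated group acts properly and cocompactly on a $\CAT(0)$ space $Y_m$ that contains, for every real $s$ in $[2,m]$, a Morse geodesic whose divergence is equivalent to $r^s$.
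\end{main}

Equivalence of functions has the same meaning as in \cite{Tran}; it is recalled in Convention~\ref{conv}.

Quadratic divergence in $\CAT(0)$ groups was discovered by Gersten \cite{Ger}. All higher integer degrees were obtained by Macura \cite{Mac} and Behrstock--Dru\c{t}u \cite{BD}, and among right-angled Coxeter groups by Dani--Thomas \cite{DT}. The only earlier proof of the Main Theorem that we know is Tran's. It imports from \cite{DT} the divergence of a sequence of Davis complexes, together with lower bounds for pairs of rays in them, and derives estimates for three further kinds of pairs. Integer exponents are treated separately with van Kampen diagrams, the Morse property comes from a theorem of Charney--Sultan \cite{CS}, and a free product collects the different ranges of exponents in one space.

Our proof needs none of these steps. We join two new vertices to every leaf of a complete binary tree $T$ and let $Y_m$ be the Davis complex of the resulting graph. Any word $\cdots a_{-1}a_0a_1\cdots$ in the vertices of $T$, with consecutive letters distinct and non-adjacent, spells a geodesic. We show that its divergence at scale $N$ is governed by the sum
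\[
\sum_{-N<k\leq N}N^{h(a_k)},
\]
where $h$ is the height above the leaves. Each of the two bounds is a short induction. For the upper bound we reach the hyperplane of a letter by alternating its two children, and we obtain the way back by reflection. For the lower bound we use the fact that two vertices of a tree have at most one common neighbor. The linear case of the lower bound also gives the Morse property. Every exponent, integer or not, then comes from choosing how often one letter occurs. We work in the $\CAT(0)$ metric throughout and quote only textbook facts.

Several of the ideas are borrowed. The Dani--Thomas graphs are, apart from one vertex, caterpillar trees with their leaves joined to two extra vertices, so our graph is a variant of theirs. The inductive scheme, and in particular the cutting of a path along a chain of hyperplanes, also comes from \cite{DT}. Measuring divergence between hyperplanes instead of rays is due to Levcovitz \cite{Lev}. Lemma~\ref{lower} is an instance of the estimates that he obtains with disk diagrams for ``rank $n$ pairs'', although for our graph it has a direct proof. The idea of inserting an expensive letter sparsely into a word of quadratic divergence is Tran's. The argument for the Morse property follows the usual proof that contracting geodesics are Morse.

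The question of which functions other than powers occur as the divergence of a Morse geodesic in a $\CAT(0)$ space is also raised in \cite{Tran}. The sum above shows that $r^n\log r$ occurs for every integer $n\geq 2$ (Remark~\ref{log}). Brady--Tran \cite{BT} realize these functions, and a dense set of powers, as the divergence in Gersten's sense of finitely presented groups that are not $\CAT(0)$. Our results concern individual geodesics, and they do not decide whether a $\CAT(0)$ group can have such divergence.

\section{Right-angled Coxeter groups}

\begin{defn}
Let $\Gamma$ be a finite simplicial graph without triangles. The \emph{right-angled Coxeter group} $G_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that each generator is an involution and that adjacent generators commute. The \emph{Davis complex} $\Sigma_\Gamma$ has vertex set $G_\Gamma$, one edge labeled $a$ on each pair $\{g,ga\}$, and one unit Euclidean square on each set $\{g,ga,gab,gb\}$ with $a$ and $b$ adjacent. We write $e$ for the identity and $d$ for the path metric.
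\end{defn}

The space $\Sigma_\Gamma$ is $\CAT(0)$, and the left action of $G_\Gamma$ on it is proper and cocompact. The link of every vertex is $\Gamma$, with edges of length $\pi/2$. See \cite{Davis} for these facts, and \cite{BH} for the basic properties of geodesics, angles and projections in $\CAT(0)$ spaces.

\begin{defn}
Let $H_a$ be the fixed set of a generator $a$. The translates $gH_a$ are the \emph{hyperplanes of type $a$}.
\end{defn}

\begin{rem}
\label{facts}
We use the following standard description of hyperplanes; see \cite{Davis} or \cite[Section~3]{DT}.
\begin{enumerate}
\item $H_a$ is a convex tree. Its vertices are the midpoints of the edges $[g,ga]$, where $g$ ranges over the subgroup generated by the neighbors of $a$. Its edges are midlines of squares.
\item The complement of $H_a$ has two components, and $a$ exchanges them.
\item Each edge meets exactly one hyperplane, whose type is the label of the edge. If two distinct hyperplanes meet, their types are adjacent.
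\end{enumerate}
\end{rem}

\begin{defn}
A finite, infinite or bi-infinite word $(a_k)$ in the generators is \emph{straight} if consecutive letters are always distinct and non-adjacent. It \emph{spells} a unit speed edge path $\gamma$ if $\gamma([k-1,k])$ is an edge labeled $a_k$ for each $k$. The \emph{$k$th hyperplane} of $\gamma$ is the hyperplane $W_k$ that meets this edge. Thus
\begin{equation}
\label{pair}
W_k=\gamma(k)H_{a_k}\qquad\text{and}\qquad W_{k+1}=\gamma(k)H_{a_{k+1}}.
\end{equation}
A finite word will also denote the vertex of $\Sigma_\Gamma$ that it represents.
\end{defn}

\begin{lem}
\label{chain}
A path $\gamma$ spelled by a straight word is a geodesic, and its hyperplanes have the following properties.
\begin{enumerate}
\item The nearest point projection to $\gamma$ maps $W_k$ to the point $\gamma(k-\frac12)$. In particular, $d(W_i,W_j)\geq 1$ for $i\neq j$.
\item If $i<j$, a path that meets $W_i$ and $W_j$ contains non-overlapping subpaths joining $W_k$ to $W_{k+1}$, one for each $k$ with $i\leq k<j$.
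\end{enumerate}
\end{lem}

\begin{proof}
Distinct non-adjacent vertices of a link are at least $\pi$ apart. So $\gamma$ is a local geodesic, and hence a geodesic. If $p\in W_k$, the reflection in $W_k$ fixes $p$ and reverses the $k$th edge. The convex function $t\mapsto d(p,\gamma(t))$ is therefore symmetric near $k-\frac12$, and so attains its minimum there. This gives (1), since the projection does not increase distances.

The $W_k$ are thus disjoint connected sets, and $\gamma$ crosses each of them once. Hence each $W_k$ separates those of smaller index from those of larger index. For (2), cut a path from $W_i$ to $W_j$ at its first visits to $W_{i+1},\dots,W_j$.
\end{proof}

\begin{defn}
Fix $m\geq 2$. Let $T$ be the complete rooted binary tree with $2^m$ leaves. The \emph{height} $h(a)$ of a vertex of $T$ is $0$ if $a$ is a leaf, and otherwise is one more than the height of its two children. Let $\Lambda_m$ be obtained from $T$ by adding two vertices $x$ and $y$ and joining each of them to every leaf (Figure~\ref{graph}). This graph is bipartite, so it has no triangles. We set $Y_m=\Sigma_{\Lambda_m}$.
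\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,v/.style={circle,fill,inner sep=1.3pt}]
\node[v,label=below:$x$] (x) at (2,-1.5) {};
\node[v,label=below:$y$] (y) at (5,-1.5) {};
\foreach \i in {0,...,7}
  {\node[v] at (\i,0) {}; \draw (x)--(\i,0)--(y);}
\foreach \i in {0.5,2.5,4.5,6.5}
  {\node[v] at (\i,1) {}; \draw (\i-0.5,0)--(\i,1)--(\i+0.5,0);}
\foreach \i in {1.5,5.5}
  {\node[v] at (\i,2) {}; \draw (\i-1,1)--(\i,2)--(\i+1,1);}
\node[v] at (3.5,3) {};
\draw (1.5,2)--(3.5,3)--(5.5,2);
\foreach \j in {0,...,3} {\node at (9,\j) {\small $h=\j$};}
\end{tikzpicture}
\caption{The graph $\Lambda_3$.}
\label{graph}
\end{figure}

\section{Proof of the Main Theorem}

\begin{conv}
\label{conv}
Write $f\preceq g$ if there are $A,B>0$ with $f(r)\leq g(Ar)+Br$ for all large $r$. The functions $f$ and $g$ are \emph{equivalent} if $f\preceq g\preceq f$. In particular, a function that eventually lies between two positive multiples of $r^s$, where $s>0$, is equivalent to $r^s$.
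\end{conv}

The theorem will follow from the next proposition by a choice of word.

\begin{prop}
\label{mp}
There are constants $c,C>0$, depending only on $m$, with the following property. Let $(a_k)_{k\in\mathbb Z}$ be a straight word in the vertices of $T$, and let $\gamma$ be the geodesic in $Y_m$ that it spells, with $\gamma(0)=e$. Put $S(N)=\sum_{-N<k\leq N}N^{h(a_k)}$. Then
\[
c\,S(\lfloor r/2\rfloor)\leq \Div_\gamma(r)\leq C\,S(\lceil r\rceil)+2\qquad\text{for all }r\geq 2.
\]
If no two consecutive letters are both leaves, then $\gamma$ is Morse.
\end{prop}

We prove one lemma for each inequality. Let $\rho$ be the geodesic ray from $e$ spelled by $xyxy\cdots$. For an integer $N\geq1$, let $d_N$ be the length metric on $Y_m\setminus B(e,N)$, with the value $\infty$ allowed.

\begin{lem}
\label{upper}
There is a constant $C$ such that every straight word $w=a_1\cdots a_N$ in the vertices of $T$ satisfies
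\[
d_N\bigl(\rho(N),w\bigr)\leq C\sum_{k=1}^N N^{h(a_k)}.
\]
\end{lem}

\begin{proof}
Distinct edges at a vertex make an angle of at least $\pi/2$. Comparison with a Euclidean triangle therefore gives the following fact.
\begin{itemize}
\item[$(*)$] Let $z$ be a straight word of length $N$. A geodesic edge path that starts at $z$, and whose first label is not the last letter of $z$, avoids $B(e,N)$.
\end{itemize}

For a vertex $a$ of $T$, let $D_a(N)$ be the infimal length of a path from $\rho(N)$ to $H_a$ that avoids $B(e,N)$. We claim that every $w$ as in the statement satisfies
\begin{equation}
\label{sum}
d_N\bigl(\rho(N),w\bigr)\leq 3N+2\sum_{k=1}^N D_{a_k}(2N).
\end{equation}
Put $g_k=a_1\cdots a_k$ and $g_0=e$. Let $\eta$ be a path from $\rho(2N)$ to $H_{a_k}$ that avoids $B(e,2N)$. The translates $g_{k-1}\eta$ and $g_k\eta$ end at the same point, because $a_k$ fixes $H_{a_k}$. Both avoid $B(e,N)$, because $g_{k-1}$ and $g_k$ lie within $N$ of $e$. Hence
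\[
d_N\bigl(g_{k-1}\rho(2N),\,g_k\rho(2N)\bigr)\leq 2D_{a_k}(2N).
\]
These $N$ steps lead from $\rho(2N)$ to $w\rho(2N)$. We add the segments $\rho([N,2N])$ and $w\rho([0,2N])$, the second of which avoids $B(e,N)$ by $(*)$. This proves \eqref{sum}.

Since $T$ is finite and $N\leq\sum_k N^{h(a_k)}$, it now suffices to show that $D_a(N)=O(N^{h(a)})$. We use induction on the height. If $a$ is a leaf, then $\rho(N)$ is a word in the neighbors of $a$. So half of the edge labeled $a$ at $\rho(N)$ leads to $H_a$, and $D_a(N)\leq\frac12$ by $(*)$. If $a$ has children $u$ and $v$, let $w$ be the straight word $uvuv\cdots$ of length $N$. In the same way, half an edge leads from $w$ to $H_a$ outside $B(e,N)$. By \eqref{sum} and the inductive hypothesis,
\[
D_a(N)\leq \tfrac12+3N+2N\max\{D_u(2N),D_v(2N)\}=O\bigl(N^{h(a)}\bigr).\qedhere
\]
\end{proof}

\begin{lem}
\label{lower}
There is a constant $c>0$ with the following property. Let $a$ and $b$ be distinct non-adjacent vertices of $T$, and let $n$ be an integer with $0\leq n\leq h(a)$. For every vertex $g$ of $Y_m$ and every $r>0$, a path that joins $gH_a$ to $gH_b$ and avoids $B(g,r)$ has length at least $cr^n$.
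\end{lem}

\begin{proof}
We find a constant $c_n$ for each $n\leq m$ by induction, and let $c$ be the smallest. By translating we may take $g=e$. Lemma~\ref{chain}(1), applied to the edge path with vertices $a,e,b$, gives $d(H_a,H_b)\geq1$. So we can take $c_0=1$. For $n\geq1$ the same bound covers all $r<12$, provided that $c_n\leq 12^{-n}$.

Let $n\geq 1$, $r\geq 12$ and $N=\lfloor r/2\rfloor$. Let $\eta$ be a path from a point $p\in H_a$ to $H_b$ that avoids $B(e,r)$. The geodesic from the midpoint of $[e,a]$ to $p$ lies in $H_a$ and has length at least $r-\frac12\geq N$. Its first $N$ midlines run alongside an edge path from $e$, spelled by a word $u_1\cdots u_N$ in the neighbors of $a$ with $u_k\neq u_{k+1}$. This word is straight, as $\Lambda_m$ has no triangles. Since $a$ is not a leaf, each $u_k$ is a vertex of $T$, and its height is at least $n-1$.

Let $W_1,\dots,W_N$ be the hyperplanes of this edge path. The geodesic to $p$ crosses each of them at a right angle, and by convexity does not meet it again. So each $W_k$ separates $p$ from $e$.

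Neither $u_1$ nor $u_2$ equals $b$, because $b$ is not adjacent to $a$. They are not both adjacent to $b$, because $a,u_1,b,u_2$ would then be a cycle in the tree $T$. By Remark~\ref{facts}(3), one of $W_1$ and $W_2$ misses the connected set $[e,b]\cup H_b$. So do all later $W_k$, since they lie on its far side from $e$. Therefore each of $W_2,\dots,W_N$ separates $p$ from $H_b$, and $\eta$ meets them all.

By Lemma~\ref{chain}(2), $\eta$ contains non-overlapping subpaths joining $W_k$ to $W_{k+1}$ for $2\leq k<N$. The $k$th one avoids the ball of radius $r/2$ about $u_1\cdots u_k$. By \eqref{pair}, the inductive hypothesis for the pair $u_k,u_{k+1}$ applies to it. Since $N-2\geq r/4$, the length of $\eta$ is at least
\[
\frac r4\cdot c_{n-1}\Bigl(\frac r2\Bigr)^{n-1}=2^{-n-1}c_{n-1}r^n.
\]
So we can take $c_n=\min\{12^{-n},\,2^{-n-1}c_{n-1}\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mp}]
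Let $C$ and $c$ be the constants of the two lemmas, and let $W_k$ be the hyperplanes of $\gamma$.

\emph{Upper bound.} Let $N=\lceil r\rceil$. Apply Lemma~\ref{upper} to $\gamma(N)=a_1\cdots a_N$ and to $\gamma(-N)=a_0a_{-1}\cdots a_{1-N}$. This gives $d_N(\gamma(-N),\gamma(N))\leq CS(N)$. The two segments of $\gamma$ from $\gamma(\pm r)$ to $\gamma(\pm N)$ add at most $2$.

\emph{Lower bound.} Let $N=\lfloor r/2\rfloor$. A path from $\gamma(-r)$ to $\gamma(r)$ outside $B(e,r)$ meets $W_{1-N}$ and $W_{N+1}$. So it contains non-overlapping subpaths joining $W_k$ to $W_{k+1}$ for $-N<k\leq N$. The $k$th one avoids $B(\gamma(k),N)$, and so has length at least $cN^{h(a_k)}$ by \eqref{pair} and Lemma~\ref{lower}. These bounds add up to $cS(N)$.

\emph{The Morse property.} Let $\sigma$ be a $(K,L)$--quasi-geodesic with endpoints on $\gamma$. By the taming lemma \cite[III.H.1.11]{BH}, we may replace $\sigma$ with a continuous path that has the same endpoints, lies within Hausdorff distance $K+L$, and has the following property: any subpath, with endpoints $p$ and $q$, has length at most $\lambda d(p,q)+\mu$. Here $\lambda,\mu>0$ depend only on $K$ and $L$. Put $R=2\lambda/c$.

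A point of $\sigma$ farther than $R$ from $\gamma$ lies on a subpath $\tau$ that stays at distance at least $R$ from $\gamma$ and whose endpoints $p,q$ are at distance exactly $R$. Let $p',q'$ be the projections of $p,q$ to $\gamma$, and let $t=d(p',q')$. At least $t-1$ consecutive hyperplanes $W_k$ cross $\gamma$ strictly between $p'$ and $q'$. The segments $[p,p']$ and $[q,q']$ project to $p'$ and $q'$, so they miss these hyperplanes by Lemma~\ref{chain}(1). Hence these hyperplanes separate $p$ from $q$, and $\tau$ contains at least $t-2$ non-overlapping subpaths, each joining some $W_k$ to $W_{k+1}$ outside $B(\gamma(k),R)$.

One of $a_k$ and $a_{k+1}$ has height at least $1$. By Lemma~\ref{lower} with $n=1$, each of these subpaths has length at least $cR=2\lambda$. The length of $\tau$ thus satisfies
\[
2\lambda(t-2)\leq \ell(\tau)\leq\lambda(t+2R)+\mu.
\]
Eliminating $t$ gives $\ell(\tau)\leq 4\lambda(R+1)+2\mu$. So $\sigma$ stays within $R+4\lambda(R+1)+2\mu$ of $\gamma$, and $\gamma$ is Morse.
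\end{proof}

It remains to choose the word.

\begin{main}
Let $m\geq 2$ be an integer. Some finitely generated group acts properly and cocompactly on a $\CAT(0)$ space $Y_m$ that contains, for every real $s$ in $[2,m]$, a Morse geodesic whose divergence is equivalent to $r^s$.
\end{main}

\begin{proof}
The group is $G_{\Lambda_m}$, acting on its Davis complex $Y_m$. Write $s=n+\theta$, where $n$ is an integer with $1\leq n\leq m-1$ and $0<\theta\leq1$. Deleting the root of $T$ leaves two subtrees, each with vertices of all heights $0,\dots,m-1$. Choose a leaf $u$ in the first. In the second, choose vertices $v$ and $v'$ of heights $1$ and $n$.

Let $E=\{\lceil j^{1/\theta}\rceil : j=1,2,\dots\}$. The listed integers are distinct because $1/\theta\geq1$. So $E$ has exactly $\lfloor M^\theta\rfloor$ elements in $[1,M]$ for each positive integer $M$. For $i\in\mathbb Z$ put
\[
a_{2i-1}=u,\qquad
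a_{2i}=\begin{cases} v'&\text{if } i\in E,\\ v&\text{otherwise.}\end{cases}
\]
This word is straight, and no two consecutive letters are both leaves. By Proposition~\ref{mp}, it spells a Morse geodesic $\gamma$ with $\gamma(0)=e$.

In the sum $S(N)$, the indices $2i$ with $i\in E$ contribute $P$ terms equal to $N^n$, where $P=\bigl\lfloor\lfloor N/2\rfloor^\theta\bigr\rfloor$. Each remaining term is at most $N$. Hence
\[
PN^n\leq S(N)\leq PN^n+2N^2.
\]
Since $n+\theta=s\geq2$, the sum $S(N)$ eventually lies between two positive multiples of $N^s$. By Proposition~\ref{mp}, $\Div_\gamma$ is equivalent to $r^s$.
\end{proof}

\begin{rem}
\label{log}
The last displayed inequality holds for any set $E$ of positive integers, with $P$ the number of elements of $E$ in $[1,N/2]$. For example, if $E$ consists of the powers of $2$ and $2\leq n\leq m-1$, we obtain a Morse geodesic in $Y_m$ with divergence equivalent to $r^n\log r$.
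\end{rem}

\end{document}
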